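\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\eps}{\varepsilon}
\title{Dimensional Reduction of the Flux Problem\\ for Almost Every Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
{\large\sc abstract}
\end{center}
Tight-binding models on an $N$ dimensional lattice in a uniform field with incommensurate fluxes are considered. For almost every flux tensor and every $d$, we reduce the flux problem to an ergodic $d$ dimensional hopping problem in which the hops longer than $R$ have norm at most $R^{-2d/N+o(1)}$. The exponent is optimal for $d<N/2$. A reduction with bounded velocity exists for $d>N/2$ and does not exist for $d<N/2$. The halving of the dimension, known for rational fluxes, thus survives at generic flux, where hopping of finite range needs $N-1$ dimensions. The result extends to almost every flux tensor with values in a Cartan subalgebra.

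\section{Introduction}

The generalized flux problem asks for the spectrum of a lattice electron in a uniform field of arbitrary orientation. After the work of Kunszt and Zee in three dimensions \cite{KZ}, Moroz \cite{Mo} showed that on a lattice of dimension $N=2n$ or $2n+1$ it reduces to an $n$ dimensional hopping problem, provided the fluxes are {\em rational}. His argument rests on the normal form of an integer skew symmetric matrix. Higher dimensional Harper equations for fluxes already in block form are studied in \cite{Ki}. A generic real flux tensor has no such normal form, and in this paper we ask how far its dimension can be reduced.

Let $\Phi$ be a real skew symmetric $N\times N$ matrix, and put $e(t)=e^{2\pi it}$. By a {\em $\Phi$-system} we mean unitaries $S_1,\dots,S_N$ on a nonzero separable Hilbert space with
\begin{equation}
S_kS_l=e(\Phi_{kl})\,S_lS_k .
\label{alg}
\end{equation}
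For $x\in\Z^N$ let $S^x=S_1^{x_1}\cdots S_N^{x_N}$. The magnetic shifts on $\ell^2(\Z^N)$ form the {\em lattice system}. A tight-binding ($t$-$b$) Hamiltonian is a finite sum $\cH=\sum_x t_xS^x+h.c.$ in the lattice system.

As in \cite{Mo}, a reduction realizes the whole algebra (\ref{alg}) on a smaller lattice $\Z^d$, so that it serves all amplitudes $t_x$ at once. The locality of an operator $Y$ on $\ell^2(\Z^d)$ is measured by its {\em tail}
\[
\tau_R(Y)=\inf\big\{\|Y-Y'\|:\ \langle p|Y'|q\rangle=0\ \text{ for } |p-q|_\infty>R\big\}.
\]
A $\Phi$-system has {\em bounded velocity} if the commutators of the $S_j$ with the position operators $X_1,\dots,X_d$ are bounded.

For hopping of {\em finite range} the answer is known, and it is negative. A Landau gauge removes one dimension. Suppose that $1$ and the $\Phi_{kl}$, $k<l$, are rationally independent. Then every nonzero finitely generated module over the algebra (\ref{alg}) has Gelfand--Kirillov dimension at least $N-1$ \cite[Theorem 6.2]{MP}, \cite[Theorem 3]{Br}. In a system of finite range on $\Z^d$, the vectors $S^x|0\rangle$ with $|x|\le R$ span only $O(R^d)$ dimensions. Hence $d\geq N-1$.

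We shall show that power law tails change the answer from $N-1$ to $N/2$. Throughout, $N\ge3$, and ``almost every'' refers to Lebesgue measure.

\begin{theorem}
For almost every $\Phi$ and every $d\geq1$ there are a compact metric space $\Omega$ with a $\Z^d$ action, an ergodic probability measure $\mu$ on $\Omega$, and a strongly continuous, translation covariant family of $\Phi$-systems $S^\omega$ on $\ell^2(\Z^d)$ with the following properties. Let $\cH$ be any $t$-$b$ Hamiltonian, and let $\cH^\omega$ be the same expression in $S^\omega$.
\begin{itemize}
\item[(a)] For every $\eps>0$, $\ \sup_\omega\tau_R(\cH^\omega)=O(R^{-2d/N+\eps})$.
\item[(b)] Every $\cH^\omega$ has the same spectrum and the same density of states as $\cH$.
\item[(c)] Taken with countably infinite multiplicity, $\cH$ and $\int^\oplus_\Omega\cH^\omega d\mu$ are unitarily equivalent, by a unitary independent of the amplitudes $t_x$.
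\end{itemize}
\end{theorem}

\begin{theorem}
For almost every $\Phi$ the following holds. If a $\Phi$-system on $\ell^2(\Z^d)\otimes\C^m$ has $\tau_R(S_j)=O(R^{-s})$ for all $j$, where $0<s<1$, then $s\leq 2d/N$. If it has bounded velocity, then $d\ge N/2$.
\end{theorem}

\begin{corollary}
For almost every $\Phi$, the least dimension in which the tails can be $O(R^{-1+\eps})$ for all $\eps>0$ is exactly $\lceil N/2\rceil$. The least dimension of a reduction with bounded velocity is $n+1$ if $N=2n+1$, and is $n$ or $n+1$ if $N=2n$.
\end{corollary}

For example, a generic $7D$ flux problem reduces to $4$ dimensions with bounded velocity, against $6$ with finite range. A generic $3D$ problem reduces to a chain with tails $R^{-2/3+o(1)}$, and the exponent $2/3$ cannot be raised.

The closest earlier results concern the $C^*$-algebra ${\cal A}_\Phi$ defined by (\ref{alg}), the noncommutative torus. For $N=2$, Pimsner and Voiculescu \cite{PV} approximated its generators by nested matrix algebras at a rate given by the continued fraction of the flux; see also \cite{Bn}. Approximation by circle algebras is due to Elliott and Evans \cite{EE} for $N=2$, and to Boca \cite{Bo} and Phillips \cite{Ph} in higher dimensions. We use that theorem only qualitatively, for one flux and at one fixed accuracy.

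The rate comes from a renormalization, in the spirit of Azbel's hierarchy \cite{Az}. The single normal form of \cite{Mo} is replaced by a sequence of elements of $O(N,N;\Z)$, which we find by Dani's method \cite{Da}. Each of them acts through a version of Rieffel's Heisenberg modules \cite{Ri,RS,Li}, written in Gabor frames as in \cite{Lu}. The main new step is Lemma 3. It shows that a renormalization at scale $\rho$ divides the couplings between blocks by $\rho$ and multiplies the size of the blocks by only $\rho^{N/2}$. Theorem 2 is an analytic counterpart of Bernstein's inequality for modules over the Weyl algebra.

\section{Renormalization of a skew symmetric matrix}

\subsection{Abelian case}

{\bf 1.} Let ${\cal G}=O(N,N;\R)$ be the group preserving the form $\sum_j x_jx_{N+j}$, and let $\Gamma$ be its subgroup of integer matrices. The blocks of $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in{\cal G}$ satisfy
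\[
B^TD+D^TB=0,\qquad CD^T+DC^T=0,\qquad D^TA+B^TC=1 .
\]
If $D$ is invertible, it follows that $\Psi=BD^{-1}$ and $F=D^{-1}C$ are skew symmetric, and that
\begin{equation}
A-\Psi C=D^{-T}.
\label{id1}
\end{equation}

Let $\rho\ge1$. We call a skew symmetric $\Phi'$ with $\|\Phi'\|\leq1$ a {\em $\rho$-renormalization} of $\Phi$ if, for some $\gamma\in\Gamma$,
\begin{equation}
\Phi=(A\Phi'+B)(C\Phi'+D)^{-1},\qquad \|D-\rho\|\le\rho/2,\qquad \|C\|\le\rho/4 .
\label{ren}
\end{equation}
In that case $\|D^{-1}\|\le2/\rho$, $\|F\|\leq1/2$ and $\|(C\Phi'+D)^{-1}\|\le4/\rho$. By (\ref{id1}),
\begin{equation}
\Phi=\Psi+D^{-T}\Phi'(C\Phi'+D)^{-1}.
\label{id2}
\end{equation}
So $\Phi$ lies within $O(\rho^{-2})$ of the rational flux $\Psi$, and $\Phi'$ plays the role of the remainder in a continued fraction.

\medskip\noindent
{\bf 2.} Almost every flux can be renormalized indefinitely, with all remainders near a prescribed matrix.

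\begin{lemma}
Fix a skew symmetric $\Phi_*$ with $\|\Phi_*\|\le1/2$, and numbers $0<\eta'\le1/2$ and $\rho_*\ge1$. For almost every $\Phi=\Phi_0$ there are $\rho_k\geq\rho_*$ and $\Phi_k$, $k\geq1$, such that $\Phi_k$ is a $\rho_k$-renormalization of $\Phi_{k-1}$ and $\|\Phi_k-\Phi_*\|<\eta'$. With $r_k=\rho_1\cdots\rho_k$, one has moreover
\[
\rho_k\to\infty,\qquad \log r_{k+1}/\log r_k\to1 .
\]
\end{lemma}

\begin{proof}
Put
\[
n(\Phi)=\begin{pmatrix}1&-\Phi\\0&1\end{pmatrix},\qquad
a_r=\begin{pmatrix}r&0\\0&r^{-1}\end{pmatrix},
\]
and let ${\cal P}$ be the group of elements $\left(\begin{smallmatrix}\alpha&0\\ \beta&\alpha^{-T}\end{smallmatrix}\right)$ of ${\cal G}$. The map $(p,\Phi)\mapsto p\,n(\Phi)$ is a diffeomorphism onto an open subset of ${\cal G}$. Let $V$ be a small connected open neighbourhood of $1$ in ${\cal P}$, and let ${\cal O}=\{p\,n(\Phi'):p\in V,\ \|\Phi'-\Phi_*\|<\eta'\}$.

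For $N\ge3$ the identity component ${\cal G}^0$ is simple with finite centre, and $\Gamma\cap{\cal G}^0$ is a lattice in it (Borel and Harish-Chandra). By Moore's theorem the flow $a_{e^t}$ is ergodic on the quotient \cite{Zi}. By the theorems of Birkhoff and Fubini, for almost every $\Phi$ there is $p_0\in V$ for which the set of $t\ge0$ with $a_{e^t}p_0n(\Phi)\in{\cal O}\Gamma$ has a positive asymptotic density.

For each $\eps>0$ such a set meets $[t,(1+\eps)t]$ once $t$ is large. We can therefore choose $t_1<t_2<\cdots$ in it with $t_1$ as large as we please, $t_{k+1}-t_k\geq\sqrt{t_k}$ and $t_{k+1}/t_k\to1$. Put $t_0=0$ and $\rho_k=e^{t_k-t_{k-1}}$. These numbers have the required growth.

At time $t_k$ the trajectory lies in $p_kn(\Phi_k)\Gamma$, with $p_k\in V$ and $\|\Phi_k-\Phi_*\|<\eta'$. Comparing consecutive times gives $\gamma\in\Gamma$ with
\[
a_{\rho}\,n(\Phi_{k-1})\,\gamma=p\,n(\Phi_k),\qquad p=(a_\rho p_{k-1}^{-1}a_\rho^{-1})\,p_k,\qquad\rho=\rho_k .
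\]
Conjugation by $a_\rho$ only divides the lower left block by $\rho^2$. So $p$ is uniformly close to $1$ when $V$ is small. In terms of its blocks $\alpha,\beta$, the last equation reads
\[
C=\rho\beta,\qquad D=\rho(\alpha^{-T}-\beta\Phi_k),\qquad
B-\Phi_{k-1}D=-(A-\Phi_{k-1}C)\Phi_k .
\]
For small $V$ this is (\ref{ren}).
\end{proof}

\subsection{Non-Abelian case}

Let the $\Phi_{kl}$ lie in a Cartan subalgebra of a compact semi-simple group, acting in a finite dimensional unitary representation. In \cite{Mo} the reduction was obtained when $\Phi$ is an Abelian tensor times a fixed element of the algebra, because the components have no common normal form in general.

No common lattice basis is needed here. The shift operators split according to the weights $\lambda$ into Abelian systems with fluxes $\lambda(\Phi)$. For $\lambda\neq0$ the map $\Phi\mapsto\lambda(\Phi)$ is linear and onto, so preimages of null sets are null. Hence, {\em for almost every Cartan valued flux tensor, Theorem 1 holds for every nonzero weight, and so does Theorem 2}. The zero weight carries no flux and is diagonalized by the Fourier transform.

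\section{Block structure of the shift operators}

A {\em decomposition} $\cD$ of a Hilbert space is an orthogonal decomposition into subspaces, called blocks. Its {\em size} is the supremum of their dimensions. Let $\Sigma(\cD)$ be the compact group of unitaries that act as $\pm1$ on each block, and put
\[
|Y|_\cD=\sup_{g\in\Sigma(\cD)}\|[g,Y]\|,\qquad \E_\cD Y=\int_{\Sigma(\cD)}gYg\,dg .
\]
The operator $\E_\cD Y$ is the block diagonal part of $Y$. The seminorm $|\cdot|_\cD$ obeys the Leibniz inequality, and
\begin{equation}
\|Y-\E_\cD Y\|\le|Y|_\cD\le2\|Y-Y'\|\qquad\text{for block diagonal }Y'.
\label{pinch}
\end{equation}
We write $\cD\prec\cD'$ if $\cD$ refines $\cD'$. Then $\Sigma(\cD')\subset\Sigma(\cD)$.

A {\em circle algebra} is a finite direct sum of algebras $M_r(C(S^1))$. Almost all noncommutative tori are inductive limits of circle algebras \cite{Bo}, and in fact all simple ones are \cite{Ph}. Fix $\Phi_*$ with $\|\Phi_*\|\le1/2$ for which ${\cal A}_{\Phi_*}$ is such a limit.

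\begin{lemma}
For each $\eps>0$ there are $\eta>0$ and $b$ with the following property. Let $U_1,\dots,U_N$ be contractions on a separable Hilbert space which satisfy unitarity and the relations (\ref{alg}) for $\Phi_*$ up to errors of norm at most $\eta$. Then there is a decomposition of size at most $b$ such that each $U_j$ is within $\eps$ of a block diagonal operator.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $U^{(i)}$ on spaces $K_i$ for $\eta=1/i$ and $b=i$. They define a unital homomorphism
\[
{\cal A}_{\Phi_*}\to\prod_iB(K_i)\Big/\bigoplus_iB(K_i).
\]
Choose a circle algebra ${\cal B}$, with a unital homomorphism into ${\cal A}_{\Phi_*}$, and elements $y_j\in{\cal B}$ whose images are within $\eps/3$ of the generators. Circle algebras are semiprojective \cite{Lo}. So for large $i$ there are unital representations $\pi_i$ of ${\cal B}$ on $K_i$ with $\|\pi_i(y_j)-U^{(i)}_j\|<\eps/2$.

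A representation of $M_r(C(S^1))$ acts on a space $\C^r\otimes K'$ and is determined by one unitary on $K'$. Replace this unitary by a sufficiently close one with finite spectrum. This changes the $\pi_i(y_j)$ by less than $\eps/2$, and makes the representation a direct sum of $r$ dimensional ones. The numbers $r$ depend only on ${\cal B}$, which is a contradiction for large $i$.
\end{proof}

\section{Hilbert space}

\subsection{One renormalization}

\begin{lemma}
There are $\kappa\ge1$ and $0<\delta\le1$, depending only on $N$, with the following property. Let $\Phi'$ be a $\rho$-renormalization of $\Phi$. Let $S'$ be a $\Phi'$-system on $K'$, with decompositions $\cD'_1\prec\dots\prec\cD'_q$ of sizes at most $b_1,\dots,b_q$, such that
\[
|S'_j|_{\cD_i'}\le\eps_i\quad\text{for all } i,j,\qquad 0<\eps_i\le\delta .
\]
Then there is a $\Phi$-system $S$ with decompositions $\cD_1\prec\dots\prec\cD_q$ such that
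\[
|S_j|_{\cD_i}\le\kappa\rho^{-1}\eps_i,\qquad {\rm size}\,\cD_i\le\kappa\rho^{N/2}b_i .
\]
\end{lemma}

\begin{proof}
In this proof $c$ denotes constants that depend only on $N$, and not on $\delta$.

\medskip\noindent
{\bf 1. The rational part.} Let $w$ be an irreducible $\Psi$-system. Since $\Psi D=B$ is integral, $w^x$ is scalar for $x\in D\Z^N$. The $w^x$ therefore span an algebra of dimension at most $|\det D|$. Thus $w$ acts on $\C^M$ with
\[
M\le|\det D|^{1/2}\le(3\rho/2)^{N/2}.
\]
By (\ref{id1}), for $x,y,y'\in\Z^N$,
\begin{equation}
w^xw^{Cy}=e(-y\cdot D^{-1}x)\,w^{Cy}w^x,\qquad
w^{Cy}w^{Cy'}=e(y\cdot Fy')\,w^{Cy'}w^{Cy}.
\label{wc}
\end{equation}

\medskip\noindent
{\bf 2. Two commuting families.} Put
\[
\sigma=\begin{pmatrix}-\Phi'&1\\-1&-F\end{pmatrix},\qquad
L=\begin{pmatrix}1\\ \Phi'\end{pmatrix}(C\Phi'+D)^{-1}.
\]
As $\|F\Phi'\|\le1/2$, the matrix $\sigma$ ranges over a compact set of invertible skew symmetric matrices. Also $\|L\|\le6/\rho$. Direct multiplication and (\ref{id2}) give
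\begin{equation}
\sigma L=\begin{pmatrix}0\\-D^{-1}\end{pmatrix},\qquad L^T\sigma L=\Phi-\Psi .
\label{sl}
\end{equation}

Write $\sigma=Q^TJQ$, with $J$ the standard symplectic matrix and $\|Q^{\pm1}\|\le c$. Let $W(\xi)$, $\xi\in\R^{2N}$, be the Weyl operator on $L^2(\R^N)$ at the phase space point $Q\xi$, so that
\[
W(\xi)W(\xi')=e(\tfrac12\,\xi\cdot\sigma\xi')\,W(\xi+\xi').
\]
On $\C^M\otimes K'\otimes L^2(\R^N)$ consider the unitaries $w^{Cy}\otimes S'^z\otimes W(\xi)$, where $\xi=(z,y)\in\Z^{2N}$. By (\ref{wc}) the commutator of two of them is $e(z\cdot y'-y\cdot z')=1$. Those belonging to a basis of $\Z^{2N}$ thus generate an ordinary representation
\[
U_\xi=V_\xi\otimes W(\xi),\qquad V_\xi=(\text{phase})\ w^{Cy}\otimes S'^z .
\]
Let $e_j$ be the basis vectors of $\Z^N$. By (\ref{wc}) and (\ref{sl}), the operators
\[
Y_j=w_j\otimes1\otimes W(Le_j)
\]
commute with all $U_\xi$ and form a $\Phi$-system.

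\medskip\noindent
{\bf 3. A frame.} We construct $h:\C^\nu\to L^2(\R^N)$, with $\nu\le c$, such that
\begin{equation}
\sum_{\xi\in\Z^{2N}}W(\xi)\,hh^*\,W(\xi)^*=1
\label{frame}
\end{equation}
strongly, and such that the matrix function $G(\xi)=h^*W(\xi)h$ on $\R^{2N}$ satisfies
\begin{equation}
\|G(\xi)\|+\|\nabla G(\xi)\|\le c\,(1+|\xi|)^{-2N-3}.
\label{decay}
\end{equation}

Let $\varphi$ be the normalized Gaussian, for which $\langle\varphi,W(\xi)\varphi\rangle=e^{-\pi|Q\xi|^2/2}$. For an integer $l\geq 1$, Janssen's form of the Poisson summation formula \cite{Ri,Lu} reads
\[
{\cal F}:=\sum_{\xi\in l^{-1}\Z^{2N}}W(\xi)|\varphi\rangle\langle\varphi|W(\xi)^*
=\frac{l^{2N}}{|\det Q|}\sum_{\zeta\in l\sigma^{-1}\Z^{2N}}e^{-\pi|Q\zeta|^2/2}\,W(\zeta).
\]
The sums $\sum f_\zeta W(\zeta)$ form a Banach algebra under the norm $\sum|f_\zeta|(1+|\zeta|)^{2N+4}$. Choose $l$, depending only on $N$, so large that the terms $\zeta\ne0$ of the last sum have total norm at most $1/2$. By the binomial series, ${\cal F}^{-1/2}$ lies in this algebra and has norm at most $c$. It commutes with $W(\xi)$ for $\xi\in l^{-1}\Z^{2N}$.

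Take for the columns of $h$ the $\nu=l^{2N}$ vectors $W(\xi_0){\cal F}^{-1/2}\varphi$, where $\xi_0\in l^{-1}\Z^{2N}\cap[0,1)^{2N}$. Then (\ref{frame}) holds. Each entry of $G(\xi)$ is a sum over $\zeta,\zeta'$ of $\bar f_\zeta f_{\zeta'}$, times a phase with gradient $O(1+|\zeta|+|\zeta'|)$, times a Gaussian centred within $O(1)$ of $\zeta-\zeta'$. The weighted summability of the $f_\zeta$ gives (\ref{decay}).

\medskip\noindent
{\bf 4. A $\Phi$-system of finite rank over $K'$.} For $Y$ in the group generated by the $Y_j$ and the phases, define
\[
Z(Y)=\sum_{\xi\in\Z^{2N}}h^*\,YU_\xi\,h\qquad\text{on }\ \tilde K=\C^M\otimes K'\otimes\C^\nu ,
\]
where $h$ acts on the last factor. By (\ref{decay}) the sum converges absolutely in norm. Clearly $Z(Y)^*=Z(Y^*)$. By (\ref{frame}),
\[
Z(Y)Z(Y')=\sum_{\xi'}h^*Y\Big(\sum_\xi U_\xi\, hh^*\,U_\xi^*\Big)Y'U_{\xi'}h=Z(YY').
\]
So $P=Z(1)=\sum V_\xi\otimes G(\xi)$ is a projection, and the $Z_j=Z(Y_j)$ are unitaries on its range which satisfy (\ref{alg}).

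This range is nonzero. Indeed, multiplying $U_\xi$ by a character of $\Z^{2N}$ gives a norm continuous family of projections, indexed by a torus, with average $1\otimes h^*h\neq0$. By connectedness none of them vanishes.

\medskip\noindent
{\bf 5. Estimates.} Extend $\cD_i'$ to $\tilde K$ by tensoring its blocks with $\C^M$ and $\C^\nu$. Fix $i$ and introduce the Banach algebra norm
\[
\|Y\|_i=\|Y\|+(\delta/\eps_i)\,|Y|_{\cD'_i}.
\]
Write $Y\approx Y'$ if $\|Y-Y'\|_i\le c/\rho$. The Leibniz inequality gives
\[
|V_\xi|_{\cD'_i}\le c|\xi|\eps_i,\qquad \|V_\xi\|_i\le c(1+|\xi|),\qquad |P|_{\cD'_i}\le c\,\eps_i .
\]

Let $m_j=w_j\otimes1\otimes1$. This operator commutes with every $\Sigma(\cD'_i)$. We have
\begin{align*}
Z_j-m_jP&=\sum_\xi m_j\Big(V_\xi\otimes\big[e(\tfrac12Le_j\cdot\sigma\xi)\,G(\xi+Le_j)-G(\xi)\big]\Big),\\
[m_j,P]&=\sum_\xi\big(1-e(y\cdot D^{-1}e_j)\big)\,m_j\big(V_\xi\otimes G(\xi)\big).
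\end{align*}
Recall that $\|L\|$ and $\|D^{-1}\|$ are at most $c/\rho$. By (\ref{decay}), the term $\xi$ of either sum has $\|\cdot\|_i$-norm at most $c\rho^{-1}(1+|\xi|)^{-2N-1}$. Hence
\begin{equation}
Z_j\approx m_jP\approx Pm_j .
\label{near}
\end{equation}

\medskip\noindent
{\bf 6. Straightening the projection.} The projection $P$ still couples different blocks, with a strength that does not decrease with $\rho$. We remove this coupling by a change of basis which nearly commutes with the $m_j$.

Let $\bar P=\E_{\cD_1'}P$. By (\ref{pinch}), $\|\bar P-P\|\le c\delta$, so for small $\delta$ the spectrum of $\bar P$ lies within $1/8$ of $\{0,1\}$. Let $P_0$ be its spectral projection near $1$. Then $P_0$ commutes with every $\Sigma(\cD'_i)$, and $\|P-P_0\|_i\le c\delta$. We now fix $\delta$ so small that also $c\delta\le1/2$.

Averaging over $\Sigma(\cD_1')$ gives $\|[m_j,\bar P]\|\le\|[m_j,P]\|\le c/\rho$. The Cauchy integral for $P_0$ then gives $\|[m_j,P_0]\|\le c/\rho$. This commutator is block diagonal, so $[m_j,P_0]\approx0$.

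Let $K$ be the range of $P_0$. Its intersections with the blocks of $\cD_i'$ form nested decompositions $\cD_i$ of size at most $M\nu b_i$. On $K$ put $T=P_0PP_0$ and $\hat m_j=P_0m_jP_0$. Then $\|T-1\|_i\le1/2$, and therefore $\|T^{\pm1/2}\|_i\le c$. Since $\|P-P_0\|<1$, the operator $PT^{-1/2}$ maps $K$ unitarily onto the range of $P$. In particular $K\neq0$, and
\[
S_j=T^{-1/2}P_0Z_jP_0T^{-1/2}
\]
is a $\Phi$-system on $K$.

From (\ref{near}) and $[m_j,P_0]\approx0$ we get
\[
\hat m_jT\approx P_0Z_jP_0\approx T\hat m_j .
\]
Thus $[\hat m_j,T]\approx0$, and the binomial series gives $[\hat m_j,T^{-1/2}]\approx0$. It follows that $S_j\approx\hat m_j$. But $\hat m_j$ is block diagonal for $\cD_i$. Hence $(\delta/\eps_i)|S_j|_{\cD_i}\le c/\rho$. The system $S$ does not depend on $i$, and the lemma follows.
\end{proof}

\subsection{All scales}

{\bf 1.} Take $\kappa,\delta$ from Lemma 3, and take $\eta,b$ from Lemma 2 with $\eps=\delta/4$. If $\rho_*\geq4\kappa$ is large enough and $\eta'$ is small enough, the following {\em refinement} is possible.

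Let $S$ be a $\Phi'$-system with $\|\Phi'-\Phi_*\|<\eta'$, and suppose $|S_j|_\cD\le\kappa\delta/\rho_*$ for all $j$. By (\ref{pinch}), the contractions $\E_\cD S_j$ satisfy the hypothesis of Lemma 2 on every block of $\cD$. Applying that lemma block by block, we get $\cD_0\prec\cD$ of size at most $b$ with
\[
|S_j|_{\cD_0}\le2(\delta/4+\kappa\delta/\rho_*)\le\delta .
\]

Now let $\Phi$ be as in Lemma 1 for these $\rho_*$ and $\eta'$. We may also assume that $1$ and the $\Phi_{kl}$, $k<l$, are rationally independent.

Fix $q$. Start with any $\Phi_q$-system, and refine the decomposition that has a single block. Lemma 3 gives a $\Phi_{q-1}$-system. Refine its finest decomposition, adding the result to the list, and apply Lemma 3 again. Continue until a $\Phi_0$-system $S^{(q)}$ is reached. The hypothesis $\eps_i\le\delta$ is preserved because $\rho_k\ge\kappa$.

The decomposition introduced for $\Phi_k$ passes through Lemma 3 exactly $k$ times. So $S^{(q)}$ carries decompositions $\cD_1\prec\dots\prec\cD_q$ with
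\begin{equation}
|S^{(q)}_j|_{\cD_k}\le\epsilon_k:=\delta\kappa^kr_k^{-1},\qquad
{\rm size}\,\cD_k\le B_k:=b\kappa^kr_k^{N/2}.
\label{scales}
\end{equation}
These bounds do not depend on $q$. Since $\rho_k\to\infty$, we have $\kappa^k=r_k^{o(1)}$.

\medskip\noindent
{\bf 2.} The space of $S^{(q)}$ is infinite dimensional, since otherwise determinants in (\ref{alg}) would make the fluxes rational. Choose an orthonormal basis in each block of $\cD_1$. List all these vectors so that every block of every $\cD_k$ occupies an interval of $\N$.

The discrete Peano curve is a bijection $\iota:\N\to\N^d$ with $|\iota(i)-\iota(i')|_\infty\le c_d|i-i'|^{1/d}$ \cite{Mi}. Place the $i$-th basis vector at the site $\iota(i)-(q,\dots,q)$, and extend $S^{(q)}_j$ by zero to $\ell^2(\Z^d)$. By (\ref{pinch}) and (\ref{scales}),
\begin{equation}
\tau_{R_k}(S_j^{(q)})\le\epsilon_k,\qquad R_k:=c_dB_k^{1/d},
\label{tail}
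\end{equation}
for all $k\le q$.

For uniformly bounded operators of a fixed range, weak convergence implies strong convergence of the operators and of their adjoints. By uniform approximation, the same is true under (\ref{tail}). The bounds (\ref{tail}) also pass to weak limits. The occupied sites exhaust $\Z^d$ as $q\to\infty$. A weak limit point of the $S^{(q)}$ is therefore a $\Phi$-system on $\ell^2(\Z^d)$ which obeys (\ref{tail}) for all $k$.

Let $\Omega$ be the set of all such systems. It is nonempty and translation invariant. By the same argument it is compact and metrizable in the strong topology. Let $\mu$ be any ergodic invariant probability measure on it.

We have $\epsilon_k=r_k^{-1+o(1)}$, $R_k=r_k^{N/(2d)+o(1)}$ and $r_{k+1}=r_k^{1+o(1)}$. Taking $R_k\le R<R_{k+1}$, we find $\tau_R(S_j^\omega)\le R^{-2d/N+o(1)}$ uniformly in $\omega$. Finally,
\[
\tau_{2R}(YY')\le\tau_R(Y)\|Y'\|+2\|Y\|\tau_R(Y'),
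\]
so the estimate extends to every $\cH^\omega$. This proves Theorem 1(a).

\section{Spectrum of $t$-$b$ models and optimality}

\subsection{Spectrum and density of states}

For our $\Phi$ the algebra ${\cal A}_\Phi$ is simple \cite{Sl}. Every $\Phi$-system is therefore a faithful representation of it, and $\cH^\omega$ has the spectrum of $\cH$.

Let $\Pi_\Lambda$ be the projection onto a cube $\Lambda\subset\Z^d$. Each $S_j^\omega$ is a norm limit of operators of finite range. Hence $\|[\Pi_\Lambda,S_j^\omega]\|_{HS}^2=o(|\Lambda|)$, and the trace per site is asymptotically invariant under conjugation by $S^\omega_j$. For $x\ne0$, some such conjugation multiplies $(S^\omega)^x$ by a phase different from $1$. So the trace per site of $(S^\omega)^x$ tends to zero. By linearity and continuity, for each $a\in{\cal A}_\Phi$,
\begin{equation}
\lim_{|\Lambda|\to\infty}|\Lambda|^{-1}\,{\rm tr}\,\Pi_\Lambda a^\omega=\langle0|a|0\rangle ,
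\label{dos}
\end{equation}
with the right side taken in the lattice system. Choosing for $a$ a continuous function of $\cH$ proves (b).

Let $\pi$ be the direct integral of the $S^\omega$, acting on $L^2(\Omega)\otimes\ell^2(\Z^d)$. By invariance of $\mu$, the state of the vector $1\otimes|p\rangle$ does not depend on $p$. Averaging over $p$ and using (\ref{dos}), we see that it equals $\langle0|\cdot|0\rangle$. So each of these vectors generates a copy of the lattice system.

Multiplication by a bounded function $f(\omega)$ commutes with $\pi$, and countably many of the vectors $f\otimes|p\rangle$ span a dense subspace. Thus there is an intertwiner with dense range from a countable multiple of the lattice system to $\pi$. By polar decomposition, $\pi$ is contained in that multiple. The infinite multiples of the two representations contain each other and are therefore equivalent. This proves (c).

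\subsection{Optimality}

{\bf 1.} Suppose $\tau_R(S_j)=O(R^{-s})$. Then $S_j=\sum_{i\ge0}Y_i$, where $Y_i$ has range $2^i$ and norm $O(2^{-is})$. For $k\in\R^d$, the bounded function $t\mapsto e^{itk\cdot X}Y_ie^{-itk\cdot X}$ has exponential type at most $2^i|k|_1$. Bernstein's inequality for such functions gives
\[
\|[k\cdot X,Y_i]\|\le2^i|k|_1\|Y_i\| .
\]
If $s>1$ these bounds are summable, and the velocity is bounded. If $0<s<1$, summing $2^{-is}\min(1,2^i|k|)$ gives
\begin{equation}
\|[e^{ik\cdot X},S_j]\|\le c|k|^s .
\label{hol}
\end{equation}
Bounded velocity implies (\ref{hol}) for every $s<1$. Theorem 2 and the Corollary will thus follow once we show that (\ref{hol}) forces $s\le2d/N$.

\medskip\noindent
{\bf 2.} Take a smooth $f$ supported in $[-1,1]^d$, with $0\le f\le1$ and $f(0)=1$. Writing $f$ as a Fourier integral, we get from (\ref{hol}) that $\|[f(X/R),S^x]\|\le c|x|_1R^{-s}$.

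Let $\psi$ be a unit vector at the origin, and let $\Pi$ project onto the sites with $|p|_\infty\le R$. Given an integer $\ell\ge1$, we can choose $R=O(\ell^{1/s})$ so that
\begin{equation}
\|\Pi S^x\psi\|\ge\|f(X/R)S^x\psi\|\ge0.9\qquad\text{for }|x|_\infty\le3\ell .
\label{stay}
\end{equation}

Let $u$ be the convolution square of the uniform probability distribution on $\{x\in\Z^N:|x|_\infty\le\ell\}$. Then $u\le(2\ell+1)^{-N}$, and $\hat u(\theta)=\sum_xu(x)e(x\cdot\theta)$ is nonnegative. Define
\[
\varrho=\sum_xu(x)\,S^x|\psi\rangle\langle\psi|(S^x)^*,\qquad
\Xi_y=S^y\varrho^{1/2},\qquad|y|_\infty\le\ell .
\]
The $\Xi_y$ are unit vectors in the Hilbert--Schmidt space. By (\ref{alg}), with $v=y'-y$,
\[
|\langle\Xi_y,\Xi_{y'}\rangle|=|{\rm tr}\,\varrho S^v|=\hat u(\Phi v)\,|\langle\psi,S^v\psi\rangle|\le\hat u(\Phi v).
\]
Their Gram matrix therefore has norm at most
\[
I_\ell(\Phi)=\sum_{|v|_\infty\le2\ell}\hat u(\Phi v).
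\]

By (\ref{stay}), $\|\Pi\Xi_y\|_{HS}\ge0.9$ and $\|\Xi_y(1-\Pi)\|_{HS}^2\le0.19$. Hence $\|\Pi\Xi_y\Pi\|_{HS}>0.4$. The map $\Xi\mapsto\Pi\Xi\Pi$ is an orthogonal projection of rank at most $m^2(2R+1)^{2d}$. Summing over $y$, we obtain
\begin{equation}
0.16\,(2\ell+1)^N\le I_\ell(\Phi)\,m^2(2R+1)^{2d}.
\label{count}
\end{equation}

\medskip\noindent
{\bf 3.} The function $I_\ell$ is periodic in each $\Phi_{kl}$. The mean of $e(x\cdot\Phi v)$ over a period cell vanishes unless $x$ and $v$ are linearly dependent. The number of dependent pairs with $|x|_\infty,|v|_\infty\le2\ell$ is at most
\[
2(4\ell+1)^N+\sum_{0<|a|_\infty\le2\ell}\big(4\ell/|a|_\infty\big)^2=O(\ell^N),
\]
because $N\geq3$. So the mean of $I_\ell$ is bounded in $\ell$. By Fatou's lemma, $\liminf I_\ell(\Phi)<\infty$ for almost every $\Phi$. For such $\Phi$, (\ref{count}) gives $\ell^N=O(\ell^{2d/s})$ along a sequence $\ell\to\infty$. Thus $s\le2d/N$, and Theorem 2 is proved.

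\section{Conclusion}

We have reduced the flux problem on an $N$ dimensional lattice, for almost every real flux tensor, to an ergodic hopping problem in any dimension $d$ with tails $R^{-2d/N+o(1)}$. The spectrum and the density of states are preserved exactly. The dimension $N/2$, which for rational flux comes from a normal form, turns out to be the threshold for a reduction with bounded velocity. Below it we have determined the best decay exponent. Generic Cartan valued fluxes are covered without any factorization of the flux tensor.

The construction uses compactness and gives no closed formula for the reduced amplitudes. It leaves out a null set of irrational fluxes. We have not decided whether bounded velocity is possible for $N=2n$ and $d=n$, nor found the best exponent for $N/2\le d<N-1$.

\end{document}
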